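\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rg}{r_{\Gamma}}
\newcommand{\sg}{s_{\Gamma}}

\begin{document}

\title[Evolution equations on groupoids by energy estimates]
{Evolution equations on Lie groupoids by energy estimates}
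\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a first order elliptic symmetric pseudodifferential operator on a Lie groupoid $G$ with compact unit space. Lescure and Vassout proved that $e^{-itP}$ is a smooth family of Fourier integral $G$-operators, up to regularizing operators. We give a short proof of their theorem that uses no symbol calculus for Fourier integral operators. The approximation is defined as the exact solution of an ordinary hyperbolic equation on the manifold $G$. It is shown to be Lagrangian by commuting pseudodifferential operators through that equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the Cauchy problem
\begin{equation}\label{eq:cauchy}
(\partial_t+iP)u=0,\qquad u(0)=g,
\end{equation}
on a Lie groupoid $G\rightrightarrows M$ with $M$ compact. Throughout, $P$ is a compactly supported polyhomogeneous pseudodifferential $G$-operator of order one, assumed elliptic and symmetric. By \cite{V}, problem \eqref{eq:cauchy} is solved by a group $E(t)=e^{-itP}$ of unitary multipliers of the reduced $C^*$-algebra $C^*_r(G)$. The question is to describe the singularities of $E(t)$.

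For the pair groupoid of a closed manifold the answer is \cite[Theorem 29.1.1]{H}. Foliations were treated, for small times, by Kordyukov \cite{K}. The general case is the main theorem of Lescure and Vassout \cite{LV2}. To state it, let $n^{(0)}$ and $n^{(1)}$ be the dimensions of $M$ and of the source fibers, and let $\cH^\infty\subset C^*_r(G)$ be the space of regularizing operators.

\begin{introthm}[Lescure--Vassout]\label{thm:A}
Let $\Lambda_t\subset T^*G$ be the image of $A^*G\setminus0$ under the Hamiltonian flow of the principal symbol of $P$. The $\Lambda_t$, $t\in\RR$, form a $C^\infty$ family of $G$-relations. There is a $C^\infty$ family of compactly supported Fourier integral $G$-operators $U(t)\in I^{(n^{(1)}-n^{(0)})/4}(G,\Lambda_t;\Omega^{1/2})$ such that, for all $t$,
\[
(\partial_t+iP)U(t)\in C_c^\infty(G,\Omega^{1/2})\qquad\text{and}\qquad E(t)-U(t)\in\cH^\infty .
\]
\end{introthm}

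The proof in \cite{LV2}, the only one we know of, builds $U$ from its symbol. It relies on the composition theorem of \cite{LV1}, on subprincipal $G$-symbols, and on Lie derivatives of sections of the Maslov bundle twisted by densities. From these it derives the principal symbol of a product whose leading term vanishes, and extends that formula to $\partial_t+iP$. It then solves a sequence of transport equations and sums the solutions asymptotically.

We prove Theorem~\ref{thm:A}, in the space-time form given in \cite{LV2}, without any of these steps. The analysis needed is the ordinary pseudodifferential calculus, the energy estimate for first order hyperbolic equations, and the definition of Lagrangian distributions. There are three ideas.

\begin{enumerate}
\item \emph{Cut off.} The operator $P$ acts along the source fibers, so it is usually not pseudodifferential on the manifold $G$. It becomes so when composed with a microlocal cutoff $B(t)$ to a neighborhood of $\Lambda_t$. We define $U$ as the exact solution of
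\[
(\partial_t+iPB(t))U=0,\qquad U(0)=\delta_M .
\]
This solution exists for all times and has compact support at each time.
\item \emph{Commute.} A distribution is Lagrangian when its regularity survives repeated application of first order operators whose symbols vanish on the Lagrangian. Transported by the flow, such operators commute with the equation up to order zero. The energy estimate then shows that $U(t)$ is Lagrangian and that removing the cutoff creates only a smooth error.
\item \emph{Rescale time.} The distribution $U(\theta t)$ on $\RR\times G$ solves an evolution equation in $\theta$, again along the fibers of a submersion. A second application of the same argument shows, at $\theta=1$, that $U$ is Lagrangian in space-time.
\end{enumerate}
The first two ideas make up Proposition~\ref{prop:key}, which involves no groupoid. The comparison with $E(t)$ is Duhamel's formula. Unlike \cite{LV2}, we obtain no formula for the principal symbol of $U$; the theorem does not require one.

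The tools are classical. Lemma~\ref{lem:cut} is a variant of \cite[Theorem 18.1.35]{H}, and a cutoff of the same kind is used in \cite{LV2} to compute a symbol. Lemma~\ref{lem:comm} applies the commutator argument behind Egorov's theorem to the notion of iterated regularity of Melrose and H\"ormander. In related work, Bony \cite{B} studies propagators on $\RR^n$ through a description of Fourier integral operators by commutators. Wunsch \cite{W} and Dyatlov and Zworski \cite{DZ} study the Lagrangian regularity of solutions by means of iterated regularity. The short Sections~\ref{sec:group} and~\ref{sec:flow} follow \cite{LV2} and \cite{CDW}; they are included so that no result of \cite{LV2} is needed. Our contribution is the construction in (1) and the rescaling in (3), which together make the commutator argument sufficient.

The next section fixes the notation and states the results that we quote.

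\section{Notation and background}

\noindent\textbf{Operators on manifolds.}
Manifolds are Hausdorff, $\sigma$-compact and without boundary. We trivialize all density bundles and omit them. This affects neither principal symbols nor the classes of operators and distributions below.

We write $\Psi^k(X)$ for the properly supported polyhomogeneous pseudodifferential operators of order $k$ on $X$, and $\WF'(A)$ for the microsupport of $A$. Their calculus \cite[\S18.1]{H} is used freely. A \emph{family} of operators depends smoothly on a real parameter, and is properly supported uniformly when the parameter is bounded. A subset of $\RR\times X$ is \emph{$\RR$-proper} if its part over each compact interval is compact. A conic subset of $T^*X\setminus0$ is \emph{conically compact} if its quotient by dilations is compact.

\medskip\noindent\textbf{Lagrangian distributions.}
Let $\cB^\sigma$ be the Besov space $B^\sigma_{2,\infty}$, written ${}^\infty H_{(\sigma)}$ in \cite[Appendix B.1]{H}. It is a real interpolation space between the Sobolev spaces of orders $\sigma-1$ and $\sigma+1$. In particular, operators of order zero are locally bounded on it. We only take norms of distributions supported in a fixed compact set. On these, the norm of $\cB^\sigma$ is lower semicontinuous for weak convergence.

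Let $F\subset T^*X\setminus0$ be closed and conic, and put $\sigma=-m-\frac14\dim X$. We write $u\in I^m(X,F)$ if
\begin{equation}\label{eq:def}
A_1\cdots A_Nu\in\cB^\sigma_{\mathrm{loc}}
\end{equation}
for all $N\ge0$ and all $A_j\in\Psi^1(X)$ whose principal symbols vanish on $F$. This space increases with $F$. When $F$ is a Lagrangian submanifold, \eqref{eq:def} is the definition of Lagrangian distributions of order $m$ \cite[Definition 25.1.1]{H}, \cite[\S6.1]{S}. They have wave front set in $F$ and are locally given by oscillatory integrals. A smooth density carried by a closed submanifold of codimension $d$ is Lagrangian for the conormal bundle, of order $\frac d2-\frac14\dim X$.

\medskip\noindent\textbf{The energy estimate.}
Call a family $Q(\theta)\in\Psi^1(X)$ \emph{hyperbolic} if its principal symbols are real and its kernel has $\RR$-proper support in $\RR\times X^2$. Such a family has a propagator $S(\theta,\theta')$ on $\cE'(X)$, with $S(\theta,\theta)=\Id$ and
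\begin{equation}\label{eq:S}
\partial_\theta S(\theta,\theta')=-iQ(\theta)S(\theta,\theta'),\qquad
\partial_{\theta'}S(\theta,\theta')=iS(\theta,\theta')Q(\theta').
\end{equation}
For bounded $\theta,\theta'$, the propagator is uniformly bounded and strongly continuous on every Sobolev space, and it enlarges supports by at most a fixed compact set. This is the standard well-posedness theorem on a closed manifold; see \cite[Chapter IV]{T}, or \cite[Theorem 23.1.2]{H} for $\RR^n$. It applies to $X$ because, for bounded times, $Q$ lives on a compact set, and a neighborhood of that set embeds in a closed manifold. We note two consequences.

\begin{itemize}
\item[(E1)] The operator $S(\theta,\theta')$ preserves $C_c^\infty(X)$ and, by \eqref{eq:S}, acts on it smoothly in $(\theta,\theta')$. So does its transpose, which is the propagator of $-{}^tQ$ from $\theta$ to $\theta'$.
\item[(E2)] Let $v\in C^\infty(\RR,\cE'(X))$ have $\RR$-proper support and put $f=(\partial_\theta+iQ)v$. If $v(0)\in\cB^\sigma$ and $f$ is bounded in $\cB^\sigma$ for bounded $\theta$, then so is $v$. Indeed, $S$ is bounded on $\cB^\sigma$ by interpolation, and
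\[
v(\theta)=S(\theta,0)v(0)+\int_0^\theta S(\theta,\theta')f(\theta')\,d\theta' .
\]
\end{itemize}

\medskip\noindent\textbf{The cotangent groupoid.}
Let $r,s$ be the range and source maps of $G$, and let $R_\gamma$ be right multiplication by $\gamma$. The cotangent bundle is a groupoid $\Gamma=T^*G\rightrightarrows A^*G$ over the conormal bundle $A^*G\simeq(\ker ds|_M)^*$ of $M$ \cite{CDW}. Its range map is
\[
\rg(\gamma,\xi)=\big(r(\gamma),{}^tdR_\gamma(\xi|_{\ker ds})\big),
\]
and $\ker\rg=(\ker ds)^\perp$, $\ker\sg=(\ker dr)^\perp$. We quote one property from \cite{CDW}: for a smooth function $h$ on an open subset of $A^*G$, the Hamiltonian field of $h\circ\rg$ is tangent to the fibers of $\sg$ and right invariant.

Put $\dot T^*G=T^*G\setminus(\ker\rg\cup\ker\sg)$. A \emph{$G$-relation} is a conic Lagrangian submanifold of $\dot T^*G$. The associated Lagrangian distributions are the \emph{Fourier integral $G$-operators} \cite{LV1}. On any Lie groupoid, the compactly supported distributions with wave front set in $\dot T^*G$ form an algebra for the convolution $\star$, and $C_c^\infty(G)$ is an ideal in it \cite{LMV}. The unit $\delta_M$ is a smooth density carried by $M$, so
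\[
\delta_M\in I^\mu(G,\Lambda_0),\qquad \Lambda_0=A^*G\setminus0,\qquad \mu=\tfrac14(n^{(1)}-n^{(0)}).
\]

\medskip\noindent\textbf{The operator $P$.}
We identify $P$ with the operator $u\mapsto P\star u$. It is properly supported, and it is given by a smooth right invariant collection of pseudodifferential operators on the fibers of $s$ \cite{NWX}. Their principal symbols define a function $p$ on $T^*G\setminus\ker\rg$, which is real because $P$ is symmetric. Principal symbols are invariant under the diffeomorphisms $R_\gamma$, so $p=p_0\circ\rg$ with $p_0=p|_{\Lambda_0}$.

The closure of $P$ on $C^*_r(G)$ is selfadjoint and regular \cite{V}. As in \cite{LV2}, we set $H^\infty=\bigcap_k\dom P^k$ and $\cH^\infty=H^\infty\cap(H^\infty)^*$. The latter is a Fr\'echet space for the seminorms $\|P^ka\|+\|P^ka^*\|$.

\section{The group $e^{-itP}$ and Duhamel's formula}\label{sec:group}

The functional calculus of regular operators \cite[Chapter 10]{L} defines the strongly continuous group $E(t)=e^{-itP}$ of unitary multipliers of $C^*_r(G)$. It commutes with $P$, and $\partial_tE(t)a=-iE(t)Pa$ for $a\in\dom P$.

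\begin{lem}\label{lem:duhamel}
Let $U\in C^\infty(\RR,\cE'(G))$ have $\RR$-proper support and wave front set in $T^*\RR\times\dot T^*G$. Assume that $U(0)=\delta_M$ and that $R=(\partial_t+iP)U$ is smooth on $\RR\times G$. Then convolution by $U(t)$ extends to a multiplier of $C^*_r(G)$, and $U-E\in C^\infty(\RR,\cH^\infty)$.
\end{lem}

\begin{proof}
Let $f\in C_c^\infty(G)$. Since $\dom P^k=(P+i)^{-k}C^*_r(G)$ is stable under right multiplication by multipliers, we have
\[
P^kE(t)f=E(t)(P^k\star f),\qquad
P^k(E(t)f)^*=(P^k\star f^*)E(-t)=\big(E(t)(f\star P^k)\big)^* .
\]
Hence $(t,f)\mapsto E(t)f$ is continuous with values in $\cH^\infty$, and its $t$-derivative there is $-iE(t)(P\star f)$. As $R$ has $\RR$-proper support, $E(t-t')R(t')$ is a smooth $\cH^\infty$-valued function of $(t,t')$. Therefore
\[
W(t)=\int_0^tE(t-t')R(t')\,dt'
\]
belongs to $C^\infty(\RR,\cH^\infty)$.

Now put $u(t)=U(t)\star f$. Locally in $t$, this is a convolution on the groupoid $\RR\times G\rightrightarrows\RR\times M$ to which the ideal property applies. So $u$ is smooth, with $\RR$-proper support. It satisfies $u(0)=f$ and $(\partial_t+iP)u=R\star f$. Integrating $\partial_{t'}\big(E(t-t')u(t')\big)$ from $0$ to $t$ gives $U(t)\star f=E(t)f+W(t)f$.
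\end{proof}

\section{Lagrangian regularity for equations along the fibers of a submersion}

Let $\pi$ be a submersion defined on a manifold $X$, and put $\cO_\pi=T^*X\setminus(\ker d\pi)^\perp$. A \emph{$\pi$-operator} is a properly supported operator on $X$ given by a smooth collection of first order polyhomogeneous pseudodifferential operators on the fibers of $\pi$. It acts on $C_c^\infty(X)$, on $C^\infty(X)$ and on distributions. Its principal symbol is a function on $\cO_\pi$. For example, $P$ is an $s$-operator and $\cO_s=T^*G\setminus\ker\rg$.

\begin{lem}\label{lem:cut}
Let $L$ be a $\pi$-operator with principal symbol $\ell$. Let $B\in\Psi^0(X)$ have compactly supported kernel, principal symbol $b$, and $\WF'(B)\subset\cO_\pi$. Then $LB\in\Psi^1(X)$, with compactly supported kernel and principal symbol $\ell b$. If $L$ depends smoothly on a parameter, so does $LB$.
\end{lem}

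\begin{proof}
Since $L$ is continuous on $C_c^\infty(X)$, smoothing terms in $B$ contribute smoothing terms to $LB$. Any two points of a fiber lie in one chart, possibly disconnected, in which $\pi(x',x'')=x''$. Partitions of unity thus reduce us to the case where $X$ is a Euclidean space and $L=l(x,D_{x'})$, with a symbol $l(x,\xi')$ compactly supported in $x$.

Choose a polyhomogeneous symbol $\psi(\xi)$ of order zero, supported in a cone $|\xi'|\ge c|\xi|$ with $c>0$, and equal to $1$ for large $\xi$ near $\WF'(B)$. Then
\[
LB=(l\psi)(x,D)B+L(1-\psi(D))B .
\]
On the support of $\psi$ the lengths $|\xi'|$ and $|\xi|$ are comparable, so $l\psi$ is a polyhomogeneous symbol of order one in all the variables $\xi$. The last term is smoothing, because $(1-\psi(D))B$ is. Both terms depend smoothly on any parameter in $L$.
\end{proof}

The principal symbols $q_\theta$ of a hyperbolic family are homogeneous and, for bounded $\theta$, vanish outside a conically compact set. So the flow $\Phi_\theta$ of the Hamiltonian field $H_{q_\theta}$, started at time $0$, is defined on $T^*X\setminus0$ for all $\theta$ and commutes with dilations.

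\begin{lem}\label{lem:comm}
Let $Q$ be a hyperbolic family, let $w_0\in I^m(X,F)$ have compact support, and put $w(\theta)=S(\theta,0)w_0$.
\begin{enumerate}
\item For every $\theta$ we have $w(\theta)\in I^m(X,\Phi_\theta F)$.
\item Let $Z\in\Psi^0(X)$ and let $J$ be an open interval. If $\WF'(Z)\cap\Phi_\theta F=\emptyset$ for all $\theta\in J$, then $Zw\in C^\infty(J\times X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $D=\partial_\theta+iQ$ and $\sigma=-m-\frac14\dim X$. Call a family $A(\theta)\in\Psi^1(X)$ \emph{adapted} if its principal symbol is $a\circ\Phi_\theta^{-1}$, where $a$ vanishes on $F$. In that case $[D,A]$ is a family of order zero, because its symbol of order one is
\[
(\partial_\theta+H_{q_\theta})(a\circ\Phi_\theta^{-1})=0 .
\]
We claim that for adapted families $A_1,\dots,A_N$,
\begin{equation}\label{eq:claim}
v=A_1\cdots A_Nw\quad\text{is bounded in $\cB^\sigma$ for bounded $\theta$.}
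\end{equation}
We argue by induction on $N\ge0$. Since $Dw=0$,
\[
Dv=\sum_{j=1}^NA_1\cdots A_{j-1}[D,A_j]A_{j+1}\cdots A_Nw .
\]
The commutator of an operator of order one with an operator of order zero has order zero. Moving the factors of order zero to the left, we therefore write $Dv$ as a finite sum of terms $CA_{j_1}\cdots A_{j_k}w$, with $k<N$ and $C$ a family of order zero. By induction, $Dv$ is bounded in $\cB^\sigma$ for bounded $\theta$. Also $v(0)\in\cB^\sigma$ by \eqref{eq:def}. Now (E2) gives \eqref{eq:claim}.

(1) Fix $\theta_0$. Any operator in $\Psi^1(X)$ whose principal symbol vanishes on $\Phi_{\theta_0}F$ is the value at $\theta_0$ of an adapted family. So \eqref{eq:claim} gives \eqref{eq:def} for $w(\theta_0)$.

(2) Choose an adapted family $A$ for which $a$ vanishes exactly on $F$. For $\theta\in J$, the operator $A(\theta)$ is then elliptic on $\WF'(Z)$. By the equation, $\partial_\theta^k(Zw)=ZQ_kw$ for some family $Q_k$ of order $k$. For each $N$, a microlocal parametrix of $A^N$ gives $ZQ_k=CA^N+C'$ on $J$, where $C$ is a family of order $k-N$ and $C'$ is a smoothing family. By \eqref{eq:claim}, $\partial_\theta^k(Zw)$ is bounded in every Sobolev space, locally in $\theta\in J$. Hence $Zw$ is smooth.
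\end{proof}

\begin{prop}\label{prop:key}
Let $L(\theta)$ be a family of $\pi$-operators with real principal symbols $\ell_\theta$, and let $F\subset\cO_\pi$ be conically compact. Assume that the trajectories of $H_{\ell_\theta}$ leaving $F$ at time $0$ exist in $\cO_\pi$ for all times, and let $F_\theta$ be the set that they reach at time $\theta$.

Then there is a hyperbolic family $Q$ whose principal symbol equals $\ell_\theta$ near $\{(\theta,\lambda)\,;\ \lambda\in F_\theta\}$, with the following property. For every compactly supported $w_0\in I^m(X,F)$, the distribution $w(\theta)=S(\theta,0)w_0$ has $\RR$-proper support and satisfies
\[
w(\theta)\in I^m(X,F_\theta)\ \text{ for all }\theta,\qquad (\partial_\theta+iL)w\in C^\infty(\RR\times X).
\]
\end{prop}

\begin{proof}
For $j\in\ZZ$, the set $K_j=\bigcup_{|\theta-j|\le1}F_\theta\subset\cO_\pi$ is conically compact. Choose $B_j\in\Psi^0(X)$ with compactly supported kernel and real principal symbol, such that
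\[
\WF'(B_j)\subset\cO_\pi,\qquad \WF'(\Id-B_j)\cap K_j=\emptyset .
\]
Take a real partition of unity $(\rho_j)$ on $\RR$ with $\supp\rho_j\subset(j-1,j+1)$, and set
\[
Q(\theta)=\sum_j\rho_j(\theta)L(\theta)B_j .
\]
By Lemma~\ref{lem:cut}, this family is hyperbolic and its principal symbol is as stated. In particular $\Phi_\theta F=F_\theta$, and Lemma~\ref{lem:comm}(1) gives $w(\theta)\in I^m(X,F_\theta)$. Finally,
\[
(\partial_\theta+iL)w=i(L-Q)w=iL\sum_j\rho_j\,(\Id-B_j)w
\]
is smooth by Lemma~\ref{lem:comm}(2).
\end{proof}

\section{The flow of the principal symbol and the relations $\Lambda_t$}\label{sec:flow}

\begin{prop}\label{prop:flow}
The flow $\chi_t$ of $H_p$ on $\cO_s$ is complete. The sets $\Lambda_t=\chi_t(\Lambda_0)$ form a $C^\infty$ family of conically compact $G$-relations. Moreover,
\[
\Lambda=\{(t,-p(\lambda),\lambda)\,;\ t\in\RR,\ \lambda\in\Lambda_t\}\subset T^*\RR\times\dot T^*G
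\]
is a closed conic Lagrangian submanifold of $T^*(\RR\times G)\setminus0$.
\end{prop}

\begin{proof}
The flow commutes with dilations and $\Lambda_0$ is conically compact. So the trajectories leaving $\Lambda_0$ exist on a common interval $|t|<\varepsilon$. Since $p=p_0\circ\rg$, the flow preserves $\sg$ and is right invariant. For any $\lambda\in\cO_s$, the product $\chi_t(\rg\lambda)\cdot\lambda$ in $\Gamma$ is thus a trajectory through $\lambda$, defined in $\cO_s$ for $|t|<\varepsilon$. A uniform existence time implies completeness.

Each $\chi_t$ is a homogeneous symplectomorphism of $\cO_s$ that preserves $\sg$ and depends smoothly on $t$. This gives the assertion on $\Lambda_t$.

The function $tp$ on $T^*\RR\times\cO_s$ has the Hamiltonian flow
\begin{equation}\label{eq:kappa}
\kappa_\theta(t,\tau,\lambda)=\big(t,\ \tau-\theta p(\lambda),\ \chi_{\theta t}(\lambda)\big).
\end{equation}
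Let $\Sigma=\{(t,0,\lambda)\,;\ t\in\RR,\ \lambda\in\Lambda_0\}$ be the conormal bundle of $\RR\times M$, without its zero section. Since $p$ is constant along $\chi$, we have $\Lambda=\kappa_1(\Sigma)$. Hence $\Lambda$ is a conic Lagrangian submanifold. It is closed because its part over each compact time interval is conically compact.
\end{proof}

\section{Construction of the approximation of $e^{-itP}$}

Together with Proposition~\ref{prop:flow}, the following statement contains Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
There is a distribution $U$ on $\RR\times G$, with $\RR$-proper support and $U(0)=\delta_M$, such that:
\begin{enumerate}
\item $U(t)\in I^\mu(G,\Lambda_t)$ for all $t$, and $(\partial_t+iP)U$ is smooth on $\RR\times G$ with $\RR$-proper support;
\item $U\in I^{\mu-1/4}(\RR\times G,\Lambda)$;
\item $E-U\in C^\infty(\RR,\cH^\infty)$.
\end{enumerate}
\end{thm}

\begin{rmk}
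Assertion (2) is what smoothness of the family $U(t)$ means in \cite{LV2}. Concretely, $t$ is a submersion on $\Lambda$, so a nondegenerate phase function for $\Lambda$ restricts at each time to one for $\Lambda_t$. Thus $U(t)$ is locally an oscillatory integral whose phase and amplitude are smooth in $t$.
\end{rmk}

\begin{proof}[Proof of the theorem]
(1) Apply Proposition~\ref{prop:key} with
\[
X=G,\qquad \pi=s,\qquad L=P,\qquad F=\Lambda_0,\qquad w_0=\delta_M .
\]
Its hypothesis holds by Proposition~\ref{prop:flow}. We obtain a hyperbolic family $Q(t)$ on $G$, with propagator $S$, whose principal symbol equals $p$ near $\{(t,\lambda)\,;\ \lambda\in\Lambda_t\}$. Define
\[
U(t)=S(t,0)\delta_M .
\]
Then $U$ has $\RR$-proper support, and it satisfies (1) because $P$ is properly supported.

\smallskip
(2) It suffices to prove that $\phi(t)U\in I^{\mu-1/4}(\RR\times G,\Lambda)$ for every $\phi\in C_c^\infty(\RR)$. Choose $T$ with $\supp\phi\subset(-T,T)$. We apply Proposition~\ref{prop:key} again, now with
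\begin{gather*}
X=\RR\times G,\qquad \pi(t,\gamma)=t,\qquad L(\theta)=t\,Q(\theta t),\\
F=\Sigma\cap\{|t|\le T\},\qquad w_0=\phi\otimes\delta_M .
\end{gather*}
Let us check the hypotheses. The principal symbol of $L(\theta)$ is real, and it equals $tp$ near the curves \eqref{eq:kappa} leaving $F$. These curves are therefore its trajectories. They stay in $\cO_\pi=T^*\RR\times(T^*G\setminus0)$, and $F_1=\kappa_1(F)\subset\Lambda$.

The distribution $w_0$ belongs to $I^{\mu-1/4}(X,\Sigma)$. To replace $\Sigma$ by $F$, take $\psi\in C_c^\infty((-T,T))$ equal to $1$ near $\supp\phi$. If the principal symbols of the $A_j$ vanish on $F$, then those of the $\psi(t)A_j$ vanish on $\Sigma$. By pseudolocality, replacing each $A_j$ by $\psi(t)A_j$ changes $A_1\cdots A_Nw_0$ by a smooth function. Hence $w_0\in I^{\mu-1/4}(X,F)$.

The proposition now gives $w\in C^\infty(\RR,\cE'(X))$, with $\RR$-proper support in the variable $\theta$, such that
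\[
w(0)=w_0,\qquad w(1)\in I^{\mu-1/4}(X,\Lambda),\qquad f:=(\partial_\theta+iL)w\in C^\infty(\RR\times X).
\]
It remains to compare $w(1)$ with $\phi U$. For $g\in C_c^\infty(X)$, set
\[
(\bS_\theta g)(t)=S(t,\theta t)g(t).
\]
By (E1), $\bS_\theta$ and its transpose preserve $C_c^\infty(X)$ and act on it smoothly in $\theta$. So $\bS_\theta$ acts on distributions. We have $\bS_1=\Id$ and $\bS_0w_0=\phi U$, while \eqref{eq:S} gives $\partial_\theta\bS_\theta=i\bS_\theta L(\theta)$. Thus $\partial_\theta(\bS_\theta w(\theta))=\bS_\theta f(\theta)$, and
\[
w(1)-\phi U=\int_0^1\bS_\theta f(\theta)\,d\theta\ \in C_c^\infty(X).
\]
This proves (2).

\smallskip
(3) By (2), $\WF(U)\subset\Lambda\subset T^*\RR\times\dot T^*G$. In view of (1), Lemma~\ref{lem:duhamel} applies.
\end{proof}

Ellipticity and symmetry were needed only for $E(t)$ and $\cH^\infty$. Assertions (1) and (2) hold, with the same proof, for every compactly supported polyhomogeneous pseudodifferential $G$-operator of order one with real principal symbol.

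\end{document}
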